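\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\se}{\mathsf{e}}
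\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hr}{\hat\rho}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pscal}[2]{\langle#1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Global existence and explosion for\\
FitzHugh--Nagumo SPDEs in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berglund and Kuehn constructed local solutions of renormalised FitzHugh--Nagumo
SPDEs on the three-dimensional torus, for a general cubic nonlinearity $F(u,v)$
and an initial gating variable $v_0$ of H\"older regularity greater than~$1$. We
show that $v_0$ only needs to be bounded and measurable, and that the sign of
the coefficient of $u^3$ decides whether solutions are global. If it is
negative, they are global for all values of the other coefficients, and obey
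moment bounds that are uniform in $u_0$ and linear in $\norm{v_0}_\infty$. If it
is positive, every initial condition leads to explosion in any given time with
positive probability. The proof defines products with the gating variable as
Young integrals in time, and compares large solutions with those of the
deterministic cubic heat equation.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up and previous results}

We are concerned with systems on the torus $\T^3$ of the form
\begin{equation}
\label{eq:fhn}
 \partial_t u=\Delta u+F(u,v)+\xi\;,\qquad \partial_t v=uA_1+A_2v\;.
\end{equation}
Here $\xi$ is space-time white noise, $u$ is scalar, $v$ takes values in $\R^n$,
$A_1\in\R^n$ and $A_2\in\R^{n\times n}$. The nonlinearity is any polynomial of
degree at most $3$, which we write as
\begin{equation}
\label{eq:F}
 F(u,v)=gu^3+p(v)u^2+q(v)u+r(v)\;,\qquad g\in\R\;.
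\end{equation}

The system has to be renormalised. Let $\varrho$ be smooth, compactly supported
and of integral $1$, and set
$\varrho_\eps(t,x)=\eps^{-5}\varrho(\eps^{-2}t,\eps^{-1}x)$ and
$\xi^\eps=\varrho_\eps*\xi$. Let $K$ be a truncation of the heat kernel $G$ as
in~\cite[Sec.~5]{Hairer}, supported in a small ball and equal to $G$ near the
origin. With $X^\eps=K*\xi^\eps$, define
\[
 C_1(\eps)=\E\bigl[X^\eps(0)^2\bigr]\;,\qquad
 C_2(\eps)=2\int K(z)\,\E\bigl[X^\eps(z)X^\eps(0)\bigr]^2\dd z\;.
\]
The renormalised system is
\begin{equation}
\label{eq:ren}
\begin{aligned}
 \partial_t u^\eps&=\Delta u^\eps+F(u^\eps,v^\eps)
 -\bigl[C_1(\eps)+3gC_2(\eps)\bigr]\bigl[3gu^\eps+p(v^\eps)\bigr]+\xi^\eps\;,\\
 \partial_t v^\eps&=u^\eps A_1+A_2v^\eps\;.
\end{aligned}
\end{equation}
This is the equation of~\cite{BK19}, where $g$ is called $\gamma_1$. As
in~\cite{BK16}, the constants are computed with the truncated kernel.

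The main theorem of~\cite{BK19}, which corrects and extends~\cite{BK16}, says
that local solutions of~\eqref{eq:ren} converge in probability as $\eps\to0$ if
$u_0\in\cC^\eta$ with $\eta>-\frac23$ and $v_0\in\cC^\gamma$ with $\gamma>1$. It
leaves two problems open.
\begin{enumerate}
\item It does not exclude explosion in finite time, for any choice of $F$.
\item Its assumption on $v_0$ is not preserved by the evolution, so that it
cannot be used to restart a solution. Already for $F=0$, $n=1$ and $A_1\ne0$,
the Fourier mode $k$ of $v(t)$ has a variance of order $|k|^{-4}$. Hence
$v(t)\notin\cC^\gamma$ for $\gamma>\frac12$.
\end{enumerate}

For the scalar $\Phi^4_3$ equation, global existence was proved by Mourrat and
Weber~\cite{MW17}, and later by other methods in~\cite{GH,MoW,JP}. Chevyrev and
Gubinelli~\cite{CG} obtain a priori bounds for a large class of coercive
parabolic systems. These results do not cover~\eqref{eq:fhn}, whose second
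component is neither regularised nor superlinearly damped, and yet multiplies
the singular term $u^2$. We know of no earlier result on either problem
for~\eqref{eq:fhn}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

We write $\norm{\cdot}_\alpha$ for the norm of the spatial H\"older space
$\cC^\alpha$. Since these spaces are nested, it is no restriction to assume that
$\eta<-\frac12$.

\begin{theorem}
\label{thm:main}
Let $u_0\in\cC^\eta$ with $-\frac23<\eta<-\frac12$, and let
$v_0\in L^\infty(\T^3,\R^n)$. Denote by $(u^\eps,v^\eps)$ the maximal mild
solution of~\eqref{eq:ren} with initial condition $(u_0,v_0)$.
\begin{enumerate}
\item[(i)] There exist a random time $T^*\in(0,\infty]$ and a process $(u,v)$ on
$[0,T^*)$, both independent of $\varrho$, such that for every $T>0$,
\[
 \mathbf 1_{\{T<T^*\}}\sup_{0\le t\le T}
 \Bigl(\norm{u^\eps(t)-u(t)}_\eta+\norm{v^\eps(t)-v(t)}_{1/8}\Bigr)\to0
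\]
in probability as $\eps\to0$. The supremum is taken to be $\infty$ if
$(u^\eps,v^\eps)$ does not exist on $[0,T]$. If $T^*<\infty$, then
$\norm{u(t)}_\eta+\norm{v(t)-\e^{tA_2}v_0}_{1/8}\to\infty$ as $t\nearrow T^*$.

\item[(ii)] If $g<0$, then almost surely $T^*=\infty$ and $(u^\eps,v^\eps)$ is
global. For all $T>0$ and $m\ge1$ there is a constant $C$, independent of $u_0$,
$v_0$ and $\eps\in[0,1]$, such that
\begin{equation}
\label{eq:moments}
 \E\Bigl[\sup_{0<t\le T}\bigl(\sqrt t\,\norm{u^\eps(t)-X^\eps(t)}_\infty
 +\norm{v^\eps(t)}_\infty\bigr)^m\Bigr]^{1/m}\le C\bigl(1+\norm{v_0}_\infty\bigr)\;.
\end{equation}
Here $\eps=0$ refers to the limit $(u,v)$, with $X^0=K*\xi$.

\item[(iii)] If $g>0$, then $\PP\{T^*\le T\}>0$ for every $T>0$.
\end{enumerate}
\end{theorem}

Thus for $g\ne0$ and any given initial condition, the solution is almost surely
global if and only if $g<0$. In the degenerate case $g=0$ we only prove~(i).

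The linear dependence on $v_0$ in~\eqref{eq:moments} is optimal, as the case
$A_1=0$ shows. As for $u_0$, the threshold $-\frac23$ is the one at which the
noiseless cubic heat equation becomes ill-posed~\cite{COW}.

\begin{remark}
\label{rem:flow}
Let $g<0$ and $0<\gamma\le\frac18$. The proof also shows that, outside a single
null set, the solution exists globally for all
$(u_0,v_0)\in\cC^\eta\times\cC^\gamma$, stays in this space, and depends
continuously on $(u_0,v_0)$.
\end{remark}

The proof rests on two observations. The first is that, although $v$ is rough in
space, it is H\"older continuous in time with an exponent larger than $\frac12$.
On the other hand, time integrals of the Wick square of $K*\xi$ have spatial
regularity just below $0$. The product of the two is therefore a Young integral
in time, and convolution in time does not have to be lifted to a regularity
structure. This yields a local theory in Hairer's framework~\cite{Hairer}, which
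we formulate with germs as in~\cite{CZ,MoW}. It is carried out in
Sections~\ref{sec:alt} and~\ref{sec:fix}, and the stochastic input is provided
in Section~\ref{sec:ren}.

The second observation is that while $u$ has size $M\gg1$, the variable $v$
hardly moves on the time scale $M^{-2}$ on which $u$ evolves. In
Section~\ref{sec:large} we combine this with a rescaling that makes the noise
small, an idea that we take from~\cite{CG}. For $g>0$ we also use a Liouville
theorem to force repeated doubling of the solution, in the spirit of~\cite{PQS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternative formulation of the equation}
\label{sec:alt}

\subsection{Notation}

Throughout, we fix $\gamma\in(0,\frac18]$ and set
\[
 \theta=\tfrac35\;,\qquad\sigma=\tfrac\gamma2\;,\qquad
 0<\kappa<\min\bigl\{\tfrac\gamma4,-\tfrac12-\eta\bigr\}\;.
\]
We regard functions on $\T^3$ as functions on $\R^3$. Sections~\ref{sec:alt}
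and~\ref{sec:fix} do not use periodicity, so that their constants are not
affected by rescaling the torus.

For $0<\alpha<1$ we let $\norm f_\alpha=\norm f_\infty+[f]_\alpha$, where
$[f]_\alpha$ is the H\"older seminorm. For $-1<\alpha<0$, $\norm f_\alpha$ is
the supremum of $\lambda^{-\alpha}|\pscal f{\varphi^\lambda_x}|$ over $x\in\R^3$,
$\lambda\le1$ and $\varphi$ supported in the unit ball with $C^1$-norm at most
$1$. Here $\varphi^\lambda_x=\lambda^{-3}\varphi((\cdot-x)/\lambda)$. The space
$\cV_T$ consists of the $\theta$-H\"older maps $[0,T]\to\cC^\gamma$. It is an
algebra, and its elements are $\gamma$-H\"older for the parabolic distance.

We write $\cL=\partial_t-\Delta$, $P_t=\e^{t\Delta}$, $z=(t,x)$ and
$\norm z=|t|^{1/2}+|x|$. Let $\cB$ be the set of smooth functions supported in
$\{\norm z\le1,\,t\le0\}$ with $C^3$-norm at most $1$. For a distribution
$\zeta$, set
\[
 |\zeta|_{z,\lambda}=\sup_{\psi\in\cB}|\pscal\zeta{\psi^\lambda_z}|\;,\qquad
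 \psi^\lambda_z(z')=\lambda^{-5}\psi\bigl(\lambda^{-2}(t'-t),\lambda^{-1}(x'-x)\bigr)\;.
\]
Finally, for $z,\bar z\in D_T=(0,T)\times\R^3$ we abbreviate
\[
 d=d(z)=\sqrt{t\wedge1}\;,\qquad\hl=\frac\lambda d\;,\qquad
 \hr=\frac{\norm{\bar z-z}}d\;,\qquad\delta f=f(\bar z)-f(z)\;.
\]
We will often use that $d^{-1/2-\kappa}\le d^\eta$ and $1\le d^\eta$.

\subsection{Equation for the remainder}

We allow initial conditions $v_0=\bar v_0+y_0$, where $\bar v_0\in L^\infty$ is
deterministic and $y_0\in\cC^\gamma$. Theorem~\ref{thm:main} corresponds to
$y_0=0$ and $\gamma=\frac18$, and Remark~\ref{rem:flow} to $\bar v_0=0$. Set
$\bar v(t)=\e^{tA_2}\bar v_0$ for all $t\in\R$, and $y=v-\bar v$. Then
\[
 F(w,\bar v(z)+y)=F_3(w,y)+\sum_{j+|k|\le2}f_{jk}(z)w^jy^k\;,
\]
where $F_3(w,y)=gw^3+p_1(y)w^2+q_2(y)w+r_3(y)$ is the homogeneous cubic part of
$F$. The coefficient $f_{jk}$ is a polynomial of degree at most $3-j-|k|$ in
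$\bar v$. We write $a=f_{20}=p(\bar v)$.

For $\eps>0$, dropping $\eps$ from the notation, we define
\begin{equation}
\label{eq:objects}
\begin{gathered}
 X_2=X^2-C_1\;,\qquad X_3=X^3-3C_1X\;,\qquad X^{jk}=f_{jk}X\quad(j\ge1)\;,\\
 Y_2=K*X_2\;,\qquad Y=K*(gX_3+aX_2)\;,\qquad Z_1=YX\;,\qquad Z_a=YaX\;,\\
 Z_{22}=Y_2X_2-C_2\;,\qquad Z_2=YX_2-C_2(3gX+a)\;.
\end{gathered}
\end{equation}
We have $\cL K=\delta_0+S$, with $S$ smooth and compactly supported. Put
$S_2=S*X_2$, and from now on include the term $-S*(\xi^\eps+gX_3+aX_2)$ in
$f_{00}$. With
\[
 u=X+w\;,\qquad w=Y+\phi\;,\qquad\pi=p_1(y)\;,\qquad\beta=3gw+\pi\;,
\]
Taylor's formula in $X$ turns~\eqref{eq:ren} into
\begin{align}
\nonumber
 \cL\phi={}&\pi X_2+3g\bigl\{wX_2-C_2(3gX+a+\beta)\bigr\}
 +\bigl\{(3gw^2+2\pi w+2aw)X\bigr\}\\
\label{eq:phi}
 &+q_2(y)X+\sum_{|k|\le1}y^kX^{1k}+F_3(w,y)+\sum_{j+|k|\le2}f_{jk}w^jy^k\;,\\
\label{eq:y}
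 y(t)={}&y_0+\int_0^t\bigl[(X+w)A_1+A_2y\bigr]\dd s\;.
\end{align}
The initial condition for $\phi$ is $\phi_0=u_0-X(0)-Y(0)$.

\subsection{Models}

Let $J$ be a bounded time interval and $\alpha\in\{-\frac12,-1\}$. If $\zeta$ is
the time derivative of a continuous path in $\cC^{-\kappa/2}$, we denote the
increments of the path by $\int_s^t\zeta$, and set
\[
 \norm\zeta_{(\alpha)}=\sup_{s<t\text{ in }J}
 \frac{\norm{\int_s^t\zeta}_{-\kappa/2}}{|t-s|^{1+\alpha/2-\kappa/4}}\;.
\]

\begin{definition}
\label{def:model}
A \emph{model} $\XX$ on $J$ consists of distributions $X$, $X_2$, $X^{jk}$,
$Z_1$, $Z_a$, $Z_2$, $Z_{22}$, continuous functions $Y$, $Y_2$, and bounded
functions $S_2$, $f_{jk}$, such that $\cL Y_2=X_2+S_2$. Setting
\begin{align*}
 \Pi^1_z&=Z_1-Y(z)X\;,&\Pi^a_z&=Z_a-Y(z)X^{20}\;,\\
 \Pi^2_z&=Z_2-Y(z)X_2\;,&\Pi^{22}_z&=Z_{22}-Y_2(z)X_2\;,
\end{align*}
we require the sum $\norm\XX$ of the following quantities to be finite:
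\begin{itemize}
\item $\norm X_{(-1/2)}$, $\norm{X^{jk}}_{(-1/2)}$, $\norm{X_2}_{(-1)}$ and
$\sup_{s<t}|t-s|^{-\theta}\norm{\int_s^tX}_\gamma$;
\item the supremum norms of $Y$, $S_2$ and the $f_{jk}$, and the parabolic
H\"older seminorms, over distances at most $1$, of $Y$ with exponent
$\frac12-\kappa$ and of $Y_2$ with exponent $1-\kappa$;
\item $\sup\lambda^\kappa|\Pi^\bullet_z|_{z,\lambda}$ for
$\bullet\in\{1,a,22\}$, and $\sup\lambda^{1/2+\kappa}|\Pi^2_z|_{z,\lambda}$.
These suprema are over $z$ and $\lambda\le1$ such that $[t-\lambda^2,t]\subset J$.
\end{itemize}
The distance between two models is the same sum, evaluated on differences.
\end{definition}

\subsection{Products, reconstruction and Schauder estimates}

The following lemma is what allows us to treat $y$ as a rough coefficient. It is
proved in Appendix~\ref{app:young}.

\begin{lemma}
\label{lem:young}
Let $\norm\zeta_{(\alpha)}<\infty$ on $[0,T]$, and let $f\in\cV_T$. There is a
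distribution $[f\zeta]$, bilinear in $(f,\zeta)$ and equal to $f\zeta$ if
$\zeta$ is a bounded function, such that for $\lambda\le d$,
\[
 |\zeta|_{z,\lambda}\lesssim\norm\zeta_{(\alpha)}\lambda^{\alpha-\kappa}\;,\qquad
 \bigl|[f\zeta]-f(z)\zeta\bigr|_{z,\lambda}\lesssim
 \norm f_{\cV_T}\norm\zeta_{(\alpha)}\lambda^{\alpha-\kappa+\gamma}\;.
\]
\end{lemma}

The next two lemmas are weighted versions of Hairer's reconstruction theorem and
multilevel Schauder estimate. Appendices~\ref{app:rec} and~\ref{app:schauder}
prove them in the form we need. A \emph{germ} is a family
$\sG_z=\sum_ic_i(z)\zeta_i$, $z\in D_T$, where the sum is finite, the $\zeta_i$
are distributions and the $c_i$ are continuous.

\begin{lemma}
\label{lem:rec}
Assume that a germ $\sG$ satisfies, for $\hl\le\frac14$ and $\hr\le\frac12$,
\begin{equation}
\label{eq:coherent}
 |\sG_{\bar z}-\sG_z|_{\bar z,\lambda}\le
 Bd^{3\eta}\hl^{-3/2}(\hl+\hr)^{3/2+\sigma-\kappa}\;.
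\end{equation}
Then there is a unique distribution $\cR\sG$ on $D_T$ such that
$|\cR\sG-\sG_z|_{z,\lambda}\lesssim Bd^{3\eta}\hl^{\sigma-\kappa}$ for
$\hl\le\frac1{20}$. It depends linearly and locally on $\sG$. If the $\zeta_i$
are locally bounded functions, then $\cR\sG(z)=\sG_z(z)$ almost everywhere.
\end{lemma}

\begin{lemma}
\label{lem:schauder}
Let $T\le1$, let $H$ be a distribution on $D_T$, and let $(W_z)_{z\in D_T}$ be
continuous functions with $W_z(z)=0$. Assume that
$|W_z(\bar z)|\le Bd^{3\eta+2}$ for $\hr\le\frac12$, and that for
$\hl,\hr\le\frac1{40}$,
\[
 |H|_{z,\lambda}\le Bd^{3\eta}\hl^{-1-\kappa}\;,\qquad
 |H-\cL W_z|_{\bar z,\lambda}\le Bd^{3\eta}\hl^{-1-\kappa}(\hl+\hr)^{\sigma+\kappa}\;.
\]
Then there are a continuous function $IH$ with $\cL IH=H$, and a vector field
$I'$, both linear in $(H,W)$, such that for $\hr\le\frac12$,
\[
 |IH(z)|+d|I'(z)|\lesssim Bd^{3\eta+2}\;,\qquad
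 \bigl|\delta(IH)-W_z(\bar z)-I'(z)\cdot(\bar x-x)\bigr|
 \lesssim Bd^{3\eta+2}\hr^{1+\sigma}\;.
\]
\end{lemma}

Note that $3\eta+2>0$, so that $IH$ is bounded and vanishes uniformly as $t\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed point argument}
\label{sec:fix}

In this section $F_3$ is fixed. Given a model, consider triples
$\Phi=(\phi,b,\phi')$ of functions on $D_T$, with $\phi'$ taking values in
$\R^3$, and set
\[
 R(z,\bar z)=\delta\phi-b(z)\,\delta Y_2-\phi'(z)\cdot(\bar x-x)\;.
\]
Let $\norm\Phi$ be the smallest $N$ such that for all $z,\bar z\in D_T$ with
$\hr\le\frac12$,
\begin{gather*}
 |\phi(z)|+d^{1-\kappa}|b(z)|+d|\phi'(z)|\le Nd^\eta\;,\\
 d^{1-\kappa}|\delta b|\le Nd^\eta\hr^{\sigma+\kappa}\;,\qquad
 |R(z,\bar z)|\le Nd^\eta\hr^{1+\sigma}\;.
\end{gather*}
The triples of finite norm form a Banach space. Triples $\Phi$ and $\tilde\Phi$
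over different models are compared by applying these bounds to
$\phi-\tilde\phi$, $b-\tilde b$, $\phi'-\tilde\phi'$ and $R-\tilde R$.

The definition implies
\begin{equation}
\label{eq:consequences}
 |\delta\phi|\lesssim d^\eta\hr^{1-\kappa}\;,\qquad
 d\,|\delta\phi'|\lesssim d^\eta\hr^\sigma\;.
\end{equation}
The first bound is immediate, and so is the second one if $\hr>\frac14$.
Otherwise, take $z'=\bar z+(0,\norm{\bar z-z}e_i)$ in the identity
\[
 R(z,z')-R(z,\bar z)-R(\bar z,z')
 =\delta b\,\bigl(Y_2(z')-Y_2(\bar z)\bigr)+\delta\phi'\cdot(x'-\bar x)\;.
\]

Given $\Phi$ and $y\in\cV_T$, define $w$, $\pi$ and $\beta$ as before. We
represent the two expressions in braces in~\eqref{eq:phi} by the germs
\begin{align*}
 \sA_z&=w(z)X_2+\Pi^2_z+b(z)\Pi^{22}_z+\phi'(z)\cdot(\,\cdot-x)X_2\;,\\
 \sB_z&=3gw(z)^2X+2w(z)[\pi X]+2\beta(z)\Pi^1_z+2w(z)X^{20}+2\Pi^a_z\;,
\end{align*}
and the whole right-hand side by
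\[
 H=[\pi X_2]+3g\cR\sA+\cR\sB+[q_2(y)X]+\sum_{|k|\le1}[y^kX^{1k}]
 +F_3(w,y)+\sum_{j+|k|\le2}f_{jk}w^jy^k\;.
\]

\begin{lemma}
\label{lem:H}
The distribution $H$ is well defined. For $\hl\le\frac1{20}$,
\begin{equation}
\label{eq:H}
 |H-\beta(z)X_2|_{z,\lambda}\lesssim d^{3\eta}\hl^{\sigma-1}\;,
\end{equation}
uniformly over bounded sets of $(\XX,\Phi,y)$ and $T\le1$. On such sets, the
difference of two instances of $H-\beta(z)X_2$ satisfies the same bound
multiplied by the distance between the two instances of $(\XX,\Phi,y)$.
\end{lemma}

\begin{proof}
Using $w=Y+\phi$ and the definition of the $\Pi^\bullet_z$, one finds
\begin{align}
\label{eq:dA}
 \sA_{\bar z}-\sA_z={}&R(z,\bar z)X_2+\delta b\,\Pi^{22}_{\bar z}
 +\delta\phi'\cdot(\,\cdot-\bar x)X_2\;,\\
\nonumber
 \sB_{\bar z}-\sB_z={}&\bigl(2\beta(z)\delta\phi+3g(\delta w)^2+2\delta w\,\delta\pi\bigr)X
 +2\delta w\bigl([\pi X]-\pi(\bar z)X\bigr)\\
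\label{eq:dB}
 &+2\delta\beta\,\Pi^1_{\bar z}+2\delta\phi\,X^{20}\;.
\end{align}
We measure these in $|\cdot|_{\bar z,\lambda}$. The three terms
in~\eqref{eq:dA} are bounded by $d^{\eta-1-\kappa}\le d^{3\eta}$ times
\[
 \hr^{1+\sigma}\hl^{-1-\kappa}\;,\qquad\hr^{\sigma+\kappa}\hl^{-\kappa}\;,\qquad
 \hr^\sigma\hl^{-\kappa}\;,
\]
respectively. Each term in~\eqref{eq:dB} has at most three factors. By
Lemma~\ref{lem:young} and~\eqref{eq:consequences}, each factor is bounded by
$d^\eta$ times the entry below it in the following table:
\[
\begin{array}{c|c|c|c|c|c|c}
 \beta&\delta\phi&\delta w&\delta\pi,\ \delta\beta&X,\ X^{20}&
 [\pi X]-\pi(\bar z)X&\Pi^1_{\bar z}\\ \hline
 \rule{0pt}{13pt}1&\hr^{1-\kappa}&\hr^{1/2-\kappa}&\hr^\gamma&\hl^{-1/2-\kappa}&
 \hl^{\gamma-1/2-\kappa}&\hl^{-\kappa}
\end{array}
\]
In every product, the exponent of $\hl$ exceeds $-\frac32$, and the two
exponents add up to at least $\gamma-2\kappa\ge\sigma-\kappa$. Hence $\sA$ and
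$\sB$ satisfy~\eqref{eq:coherent}.

In the same way, $\sA_z-w(z)X_2$ and $\sB_z$ are bounded in
$|\cdot|_{z,\lambda}$ by $d^{3\eta}\hl^{-1/2-\kappa}$. By Lemma~\ref{lem:rec},
so are $\cR\sA-w(z)X_2$ and $\cR\sB$. The terms of $H$ following $\cR\sB$ obey
this bound as well, while $[\pi X_2]-\pi(z)X_2$ is bounded by
$\lambda^{\gamma-1-\kappa}$. Since $\gamma-\kappa\ge\sigma$, this
proves~\eqref{eq:H}.

Every expression above is a sum of products of factors that we estimated
separately, and $\cR$ is linear. For differences, we change one factor at a
time and apply the same estimates.
\end{proof}

\begin{definition}
\label{def:sol}
The \emph{data} are $\mathfrak d=(\XX,A_1,A_2,\phi_0,y_0)$, with
$\phi_0\in\cC^\eta$ and $y_0\in\cC^\gamma$. Their norm and distance are the sums
of those of the entries. A \emph{solution} on $(0,T)$ is a pair $(\Phi,y)$ of
finite norm such that $b=\beta$, $\cL\phi=H$, \eqref{eq:y} holds, and
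$\norm{\phi(t)-P_t\phi_0}_\infty\to0$ as $t\to0$.
\end{definition}

For the model~\eqref{eq:objects} we have $\Pi^1_z(z)=\Pi^a_z(z)=0$,
$\Pi^{22}_z(z)=-C_2$ and $\Pi^2_z(z)=-C_2(3gX+a)(z)$. Thus when $b=\beta$, $H$
is the right-hand side of~\eqref{eq:phi}, and solutions give mild solutions
of~\eqref{eq:ren}. The latter are unique in the class
$\norm{u(t)}_\infty\lesssim d^\eta$, $v$ bounded, by the usual contraction
argument.

\begin{prop}
\label{prop:local}
For every $B\ge1$ there are $T_B\in(0,1]$ and $C_B$ with the following
properties. If the model is defined on $[0,1]$ and $\norm{\mathfrak d}\le B$,
there is a unique solution on $(0,T_B)$. Its norm and
$\sup_t\norm{\phi(t)-P_t\phi_0}_\infty$ are at most $C_B$. For two such data,
\begin{equation}
\label{eq:lip}
 \sup_{t<T_B}\norm{\phi(t)-\tilde\phi(t)-P_t(\phi_0-\tilde\phi_0)}_\infty
 +\norm{y-\tilde y}_{\cV_{T_B}}\le C_B\operatorname{dist}(\mathfrak d,\tilde{\mathfrak d})\;.
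\end{equation}
\end{prop}

\begin{proof}
Let $T\le1$. Given $(\Phi,y)$, set $W_z=\beta(z)(Y_2-Y_2(z))$. Then
$|W_z(\bar z)|\lesssim d^{\eta+1-\kappa}\le d^{3\eta+2}$, and
\[
 H-\cL W_z=\bigl(H-\beta(\bar z)X_2\bigr)+\delta\beta\,X_2-\beta(z)S_2\;.
\]
By~\eqref{eq:H} and $\gamma\ge\sigma+\kappa$, Lemma~\ref{lem:schauder} applies.
Define
\[
 \cM(\Phi,y)=\Bigl(\bigl(P\phi_0+IH,\ \beta,\ \nabla P\phi_0+I'\bigr),\
 \text{right-hand side of~\eqref{eq:y}}\Bigr)\;.
\]
The fixed points of $\cM$ are exactly the solutions. Indeed, for a solution,
$\phi-P\phi_0-IH$ is a bounded caloric function with zero initial value, and
$\phi'$ is determined by $\phi$ and $b$.

The standard bounds $|D^kP_t\phi_0|\lesssim d^{\eta-|k|}\norm{\phi_0}_\eta$,
where $|k|$ is the parabolic degree, show that
\[
 \cM_0=\Bigl(\bigl(P\phi_0,0,\nabla P\phi_0\bigr),\ y_0+A_1\int_0^\cdot X\Bigr)
\]
has a norm bounded in terms of $B$. We claim that on bounded sets, $\cM-\cM_0$
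has a norm and a Lipschitz constant of order $T^{1/240}$. For the triple,
Lemma~\ref{lem:schauder} gains a factor $d^{2\eta+2}$, and the component $\beta$
gains $d^{1-\kappa}$. For the component $y$, \eqref{eq:consequences} gives
$\norm{w(s)}_\gamma\lesssim s^{(\eta-\gamma)/2}$. Since
$1+\frac12(\eta-\gamma)>\frac{29}{48}=\theta+\frac1{240}$, we obtain
\[
 \Bigl\|\int_s^t(wA_1+A_2y)\Bigr\|_\gamma\lesssim T^{1/240}|t-s|^\theta\;.
\]
Differences are treated in the same way, also when the data differ, by
Lemma~\ref{lem:H} and the linearity in Lemma~\ref{lem:schauder}. This proves the
claim.

For $T=T_B$ small, $\cM$ is thus a contraction of the unit ball around $\cM_0$,
and its fixed point is Lipschitz in the data. Lemma~\ref{lem:schauder}, applied
to $H$ and to $H-\tilde H$, gives the bounds in supremum norm.

Any two solutions with the same data lie in a common ball, so they agree for a
short time. The restriction of a solution to $(t_0,T)$ is a solution with initial
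data $(\phi(t_0),y(t_0))$, because $H$ is local and $\phi$ is uniformly H\"older
continuous near $t_0>0$. Uniqueness on the whole interval follows.
\end{proof}

By locality, solutions on overlapping intervals can be glued together. Suppose
the model is defined on every bounded interval. We then obtain a maximal solution
on an interval $(0,T^*)$, and $\norm{\phi(t)}_\eta+\norm{y(t)}_\gamma\to\infty$
as $t\nearrow T^*$ if $T^*<\infty$. Applying Proposition~\ref{prop:local}
finitely many times gives the following.

\begin{cor}
\label{cor:cont}
Let $T<T^*$, and let $\tilde{\mathfrak d}\to\mathfrak d$, the models being
compared on $[0,T+1]$. Then eventually $\tilde T^*>T$, and
$\sup_{t\le T}(\norm{\tilde\phi(t)-\phi(t)}_\eta+\norm{\tilde y(t)-y(t)}_\gamma)\to0$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalisation}
\label{sec:ren}

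Let $\XX^\eps$ be the model~\eqref{eq:objects}, and put
$N=1+\norm{\bar v_0}_\infty$. We assign to each term of $\norm{\XX^\eps}$ a
\emph{degree}, which bounds its degree as a polynomial in $\bar v$. The degree
is $3-j-|k|$ for $f_{jk}$ and $X^{jk}$. It is $1$ for $Y$, $\Pi^1$ and $\Pi^2$,
it is $2$ for $\Pi^a$, and it is $0$ for all other terms.

\begin{prop}
\label{prop:model}
There is a random model $\XX^0$, independent of $\varrho$, such that on every
bounded interval $J$, we have $\XX^\eps\to\XX^0$, and $X^\eps\to X^0$ in
$C(J,\cC^\eta)$, in probability. For every $m\ge1$, each term of degree $i$ in
$\norm{\XX^\eps}$ is bounded in $L^m(\Omega)$ by a constant times $N^i$,
uniformly in $\eps\in[0,1]$ and $\bar v_0$.
\end{prop}

The proof is in Appendix~\ref{app:model}. No constants other than $C_1$ and $C_2$
are needed, even though $\bar v$ has no regularity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
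Let $(\Phi,y)$ be the maximal solution for the model $\XX^0$, with
$\phi_0=u_0-X^0(0)-Y^0(0)$. Set $u=X^0+Y^0+\phi$ and $v=\bar v+y$. By
Proposition~\ref{prop:model}, the data for $\eps>0$ converge in probability to
those for $\eps=0$. The result follows from Corollary~\ref{cor:cont} and the
blow-up alternative preceding it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large solutions}
\label{sec:large}

In this section we fix $T>0$ and work with $\XX^\eps$ on $[0,T+1]$, for some
$\eps\in[0,1]$. Constants do not depend on $\eps$, on the initial condition or
on the realisation of the noise.

\subsection{Comparison with the cubic heat equation}

Given $t_0\in[0,T]$ and $\ell\in(0,1]$, we rescale an object $\zeta$ of weight
$i$ to $\ell^i\zeta(t_0+\ell^2t,\ell x)$. The weights are
\[
\begin{array}{c|c|c|c|c|c}
 Y_2&X,Y,\phi,b,y&X_2,S_2,Z_1,Z_{22},\phi',A_1,A_2&Z_2,Z_a&f_{jk}&X^{jk}\\ \hline
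 \rule{0pt}{12pt}0&1&2&3&3-j-|k|&4-j-|k|
\end{array}
\]
Every term of $H$ then has weight $3$, and $F_3$ is unchanged. The operations
$[f\zeta]$ and $\cR$ commute with the rescaling. Hence solutions are mapped to
solutions.

\begin{lemma}
\label{lem:Mstar}
There is a random variable $M_*\ge N$ with $\norm Y_\infty\le M_*$ and
$\norm{M_*}_{L^m(\Omega)}\lesssim_mN$ for all $m$, such that for $t_0\in[0,T]$
and $\ell\le1/M_*$, the rescaled model has norm at most $(\ell M_*)^{1/5}$ on
$[0,1]$.
\end{lemma}

\begin{proof}
The terms of the norm are multiplied by at most $\ell^c$, with the following
exponents $c$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
 X&X_2,Y_2,S_2&\Pi^{22}&Y&\Pi^1&\Pi^2&\Pi^a&f_{jk},X^{jk}\\ \hline
 \rule{0pt}{13pt}\frac15&1-\kappa&2-\kappa&1&2-\kappa&\frac52-\kappa&3-\kappa&3-j-|k|
\end{array}
\]
For $X$, the exponent is the smaller of $\frac12-\kappa$ and $2\theta-1=\frac15$.
Thus $c\ge\frac15$ for terms of degree $0$, and $c\ge i$ for terms of degree
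$i\ge1$. Let $\mathfrak K$ be $1$ plus the sum of all terms of
$\norm{\XX^\eps}$, each divided by $N^i$, where $i$ is its degree. By
Proposition~\ref{prop:model}, the moments of $\mathfrak K$ are bounded uniformly.
For $\ell N\le1$, the rescaled norm is at most
$\mathfrak K\max\{\ell^{1/5},\ell N\}$. We can take $M_*=\mathfrak K^5N$.
\end{proof}

For $M\ge M_*$ and $0<t_0<T^*$, set
\[
 \se(t_0,M)=\Bigl(\frac{M_*}M\Bigr)^{1/5}+\frac{\norm{y(t_0)}_\infty}M
 +\frac{[y(t_0)]_\gamma}{M^{1+\gamma}}\;,
\]
and let $\Psi$ be the classical solution of
\begin{equation}
\label{eq:Psi}
 \cL\Psi=g\Psi^3
\end{equation}
with $\Psi(t_0)=\phi(t_0)$.

\begin{lemma}
\label{lem:step}
There are $\tau\in(0,1)$ and $C$ such that the following holds. Assume $t_0\le T$,
$\norm{\phi(t_0)}_\infty\le M$ and $\se=\se(t_0,M)\le1$. Then
$T^*>t_0+\tau M^{-2}$, and for $t\in[t_0,t_0+\tau M^{-2}]$,
\begin{equation}
\label{eq:step}
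\begin{gathered}
 \norm{\phi(t)-\Psi(t)}_\infty\le C\se M\;,\\
 \norm{y(t)-y(t_0)}_\infty\le CM^{-1}\;,\qquad
 [y(t)-y(t_0)]_\gamma\le CM^{\gamma-1}\;.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Rescale with $\ell=1/M$. The rescaled data have norm at most a fixed $B$. They
lie at distance $O(\se)$ from the data with the same $\phi_0$ and all other
entries equal to zero. For the latter data $y=0$ and $H=g\phi^3$, so the solution
is the rescaled $\Psi$. Take $\tau=T_B/2$. The lower bound on $T^*$ and the first
estimate follow from Proposition~\ref{prop:local}.

The rescaled $A_1$ and $A_2$ are of order $\ell^2$. By~\eqref{eq:y}, the rescaled
$y$ therefore moves by $O(\ell^2)$ in $\cC^\gamma$. Scaling back gives the other
two estimates.
\end{proof}

\begin{cor}
\label{cor:long}
For every $L\ge1$ there is $C_L$ such that the following holds. Assume
$C_L\,\se(t_0,M)\le1$, $t_0<t_1\le T\wedge(t_0+LM^{-2})$, $t_1<T^*$, and
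$\norm{\phi(t)}_\infty\le LM$ on $[t_0,t_1]$. Then $\Psi$ exists on $[t_0,t_1]$,
and~\eqref{eq:step} holds on this interval with $C_L$ in place of $C$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:step} at most $L^3/\tau+1$ times, with $LM$ in place of $M$.
By~\eqref{eq:step} and $M^{-2}\le\se(t_0,M)$, the parameter $\se$ stays below a
multiple of $\se(t_0,M)$. As long as two solutions of~\eqref{eq:Psi} are bounded
by $3LM$, their distance grows at most by a factor $\exp(27|g|L^3)$. The errors
made in the individual steps thus add up to at most $C_L\,\se(t_0,M)M\le M$. In
particular, $\Psi$ remains bounded by $2LM$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Remark~\ref{rem:flow}]
Let $g<0$. Define
\[
 \cN(t)=M_*^{1+\gamma}+\norm{y(t)}_\infty^{1+\gamma}+[y(t)]_\gamma\;.
\]
If $\norm{\Psi(t_0)}_\infty\le M$, the maximum principle gives
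\[
 \norm{\Psi(t)}_\infty\le M\bigl(1+2|g|M^2(t-t_0)\bigr)^{-1/2}\;.
\]
Fix $\vartheta$ with $(1+2|g|\tau)^{-1/2}<\vartheta<1$. If
$M^{1+\gamma}\ge\Lambda\,\cN(t_0)$ for a large constant $\Lambda\ge1$, then
$\se(t_0,M)$ is as small as we like. If also $\norm{\phi(t_0)}_\infty\le M$, then
Lemma~\ref{lem:step} shows that for $t_0\le t\le t_1=t_0+\tau M^{-2}$,
\begin{equation}
\label{eq:onestep}
 \norm{\phi(t)}_\infty\le2M\;,\qquad\norm{\phi(t_1)}_\infty\le\vartheta M\;,\qquad
 \cN(t)\le\cN(t_0)+CM^{\gamma-1}\;.
\end{equation}

Now fix $0<t_0<T\wedge T^*$, set $n_0=\cN(t_0)$, and define recursively
\begin{gather*}
 M_k=\max\bigl\{\vartheta^k\norm{\phi(t_0)}_\infty,\,(\Lambda n_k)^{1/(1+\gamma)}\bigr\}\;,\\
 t_{k+1}=t_k+\tau M_k^{-2}\;,\qquad n_{k+1}=n_k+CM_k^{\gamma-1}\;.
\end{gather*}
Since $\vartheta M_k\le M_{k+1}$, \eqref{eq:onestep} shows by induction that, as
long as $t_k\le T$, the solution exists on $[t_k,t_{k+1}]$ and satisfies
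$\norm\phi_\infty\le2M_k$ and $\cN\le n_{k+1}$ there.

Let $k_*$ be the first index for which the maximum defining $M_k$ is attained by
its second entry. The same then holds for all $k\ge k_*$. For $k<k_*$, the $M_k$
decrease geometrically and are at least $1$. Hence
\[
 \sum_{k<k_*}M_k^{\gamma-1}\lesssim1\;,\qquad
 M_k\lesssim(t_{k+1}-t_0)^{-1/2}\quad\text{for }k<k_*\;.
\]
For $k\ge k_*$ we have $M_k^{\gamma-1}=\Lambda n_kM_k^{-2}$, and therefore
\[
 n_{k+1}\le n_k\exp\bigl\{C\Lambda\tau^{-1}(t_{k+1}-t_k)\bigr\}\;.
\]
It follows that $n_{k+1}\lesssim n_0$ whenever $t_k\le T$. The corresponding
$M_k$ are bounded, so the $t_k$ exceed $T$ after finitely many steps. Thus
$T^*>T$. Letting $t_0\to0$, we obtain
\[
 \norm{\phi(t)}_\infty\lesssim t^{-1/2}+\cN(0)^{1/(1+\gamma)}\;,\qquad
 \cN(t)\lesssim\cN(0)\qquad(0<t\le T)\;.
\]

If $y_0=0$, then $\cN(0)=M_*^{1+\gamma}$, and~\eqref{eq:moments} follows from
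Lemma~\ref{lem:Mstar}. If $\bar v_0=0$, the model does not depend on the initial
condition, and Remark~\ref{rem:flow} follows from Corollary~\ref{cor:cont}.
\end{proof}

\subsection{Explosion}

Let $g>0$. We use the following Liouville theorem, due to
Bidaut-V\'eron~\cite{BV} (see also~\cite[Thm.~1]{Quittner}): the only nonnegative
classical solution of~\eqref{eq:Psi} on $\R\times\R^3$ is $\Psi=0$. It implies
that there are $\Theta\ge1$ and $\mu\in(0,1)$ such that no solution
of~\eqref{eq:Psi} on $[-\Theta,\Theta]\times\R^3$ satisfies
\begin{equation}
\label{eq:liouville}
 -\mu\le\Psi\le3\qquad\text{and}\qquad\norm{\Psi(0)}_\infty\ge\tfrac12\;.
\end{equation}
Indeed, otherwise take such solutions for $\Theta=j$ and $\mu=1/j$, translated so
that $|\Psi(0,0)|\ge\frac14$. By interior parabolic estimates, a subsequence
converges to a nonzero, nonnegative entire solution.

Decreasing $\mu$, we may also assume that the solution of $\dot m=gm^3$ with
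$m(0)=\mu/2$ satisfies $m(2\Theta)\le3\mu/4$. Set $c=2/g+\Theta$.

\begin{prop}
\label{prop:blowup}
For every $B\ge1$, the following holds for all sufficiently large $M$. Assume that
$M_*\le B$, $0<s_0<T^*$, $s_0+cM^{-2}\le T$, and
\[
 \norm{y(s_0)}_\gamma\le B\;,\qquad M/2\le\phi(s_0,\cdot)\le M\;.
\]
Then $T^*\le s_0+cM^{-2}$. Only the model at times $t\ge s_0$ is used.
\end{prop}

\begin{proof}
Assume that $T^*>s_0+cM^{-2}$. For $k\ge1$ put $M_k=2^kM$, and let $t_k$ be the
first time after $s_0$ at which $\norm\phi_\infty=M_k$, with $t_k=\infty$ if
there is none. We will apply Corollary~\ref{cor:long} only from times at which
$\norm y_\gamma\le B+1$, and with two fixed values of $L$. The quantity $C_L\se$
is then as small as we like for $M$ large.

Fix $k_0\ge1$ with $4^{k_0}\ge4g\Theta$. We first apply the corollary from time
$s_0$ up to $t_{k_0}\wedge(s_0+2/(gM^2))$, with $L=2^{k_0}+2/g$. The function
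$\Psi$ lies between the solutions of $\dot m=gm^3$ starting from $M/2$ and from
$M$. The lower one explodes after time $2/(gM^2)$, and the upper one stays below
$\sqrt2M$ during time $1/(4gM^2)$. Consequently
\[
 \Theta M_{k_0}^{-2}\le\frac1{4gM^2}\le t_{k_0}-s_0\le\frac2{gM^2}\;,
\]
and $\phi\ge0$ on $[s_0,t_{k_0}]$. On this interval $y$ moves by
$O(M^{\gamma-1})$ in $\cC^\gamma$.

We now show by induction on $k\ge k_0$ that $\phi\ge-\frac12\mu M_k$ on
$[s_0,t_k]$, and that $t_{k+1}\le t_k+\Theta M_k^{-2}$. Apply the corollary with
$M_k$ in place of $M$ and with $L=2\Theta$, on the interval
\[
 \bigl[t_k-\Theta M_k^{-2},\ t_{k+1}\wedge(t_k+\Theta M_k^{-2})\bigr]\;,
\]
which starts after $s_0$. By comparison with the ODE, the corresponding $\Psi$
satisfies $\Psi\ge-\frac34\mu M_k$. Hence $\phi\ge-\mu M_k=-\frac12\mu M_{k+1}$
on this interval. Moreover, $\Psi\le3M_k$ and $\norm{\Psi(t_k)}_\infty\ge M_k/2$.
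If $t_{k+1}$ exceeded $t_k+\Theta M_k^{-2}$, then the rescaled $\Psi$ would
satisfy~\eqref{eq:liouville}, which is impossible.

In this step $y$ moves by $O(M_k^{\gamma-1})$ in $\cC^\gamma$. These increments
have a sum less than $1$ for large $M$. Thus $\norm y_\gamma\le B+1$ persists,
and the induction is complete.

We conclude that $t_k\le s_0+cM^{-2}$ for all $k$. Then $\phi$ is unbounded on
$[s_0,s_0+cM^{-2}]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $\eps=0$. There are $t_0\in(0,T)$ and $B$ such that the event
\[
 \Omega_0=\bigl\{T^*>t_0,\ M_*\le B,\ \norm{\phi(t_0)}_\infty+\norm{y(t_0)}_\gamma\le B-1\bigr\}
\]
has positive probability. Let $\tau_0=T_2/2$, with $T_2$ as in
Proposition~\ref{prop:local}. Choose a smooth function $h_0\colon\R\to[0,1]$, not
identically zero and supported in $(0,\tau_0)$. For small $\ell$, add the
spatially constant function $h(t)=\ell^{-3}h_0((t-t_0)/\ell^2)$ to $f_{00}$. Let
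$T^*_h$ be the explosion time of the resulting solution, which is unchanged up to
time $t_0$.

Rescale by $\ell$ at time $t_0$. As $\ell\to0$, the rescaled data converge,
uniformly on $\Omega_0$, to the data whose only nonzero entry is $f_{00}=h_0$.
For these, $y=0$ and $\phi=m(t)$, where $\dot m=gm^3+h_0$ and $m(0)=0$. Note that
$m(\tau_0)>0$. By~\eqref{eq:lip} and~\eqref{eq:y}, for $\ell$ small enough the
assumptions of Proposition~\ref{prop:blowup} hold on $\Omega_0$, with
\[
 s_0=t_0+\tau_0\ell^2\;,\qquad M=\frac{4m(\tau_0)}{3\ell}\;.
\]
Since $h$ vanishes after $s_0$, we obtain $T^*_h\le T$ on $\Omega_0$. We fix such
an $\ell$.

By the Cameron--Martin theorem, the law of $\xi+h$ is equivalent to the law of
$\xi$. In particular, part~(i) applies to the noise $\xi+h$. The solution
of~\eqref{eq:ren} driven by $\xi+h$ is also the solution for the model
$\XX^\eps$ of $\xi$ with $\varrho_\eps*h$ added to $f_{00}$, and
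$\varrho_\eps*h\to h$ uniformly. By Corollary~\ref{cor:cont}, the two limits
agree before $T^*_h\wedge T^*(\xi+h)$. Each of them explodes at its own maximal
time if that time is finite, so $T^*(\xi+h)=T^*_h$ almost surely. Hence
$\PP\{T^*(\xi+h)\le T\}>0$. By equivalence of the laws, $\PP\{T^*(\xi)\le T\}>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Proof of Lemma~\ref{lem:young}}
\label{app:young}

Let $h\in\cC^\gamma$ be supported in a ball of radius $\lambda\le1$, and put
$|h|_\lambda=\norm h_\infty+\lambda^\gamma[h]_\gamma$. Write $h$ as a telescopic
sum of its mollifications at the scales $2^{-n}\lambda$. The $n$th term has size
$2^{-n\gamma}|h|_\lambda$, and $\gamma>\kappa/2$. Hence for
$\mu\in\cC^{-\kappa/2}$,
\[
 |\pscal\mu h|\lesssim\norm\mu_{-\kappa/2}\,\lambda^{3-\kappa/2}|h|_\lambda\;.
\]

Let $\mathcal Z(t)=\int_0^t\zeta$. This path has H\"older exponent
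$1+\frac\alpha2-\frac\kappa4>1-\theta$. We may therefore define
\[
 \pscal{[f\zeta]}\psi=\int\pscal{\mathrm d\mathcal Z(t)}{f(t)\psi(t)}
\]
as a Young integral~\cite{Young}. It is an ordinary integral if $\zeta$ is a
bounded function.

Suppose that the $h(t)$ are supported in a fixed ball of radius $\lambda$ and
vanish outside a time interval of length $\lambda^2$. Suppose also that
$|h(t)|_\lambda\le B$ and
$|h(t)-h(s)|_\lambda\le B(|t-s|/\lambda^2)^\theta$. Young's inequality then gives
\[
 \Bigl|\int\pscal{\mathrm d\mathcal Z(t)}{h(t)}\Bigr|\lesssim
 B\norm\zeta_{(\alpha)}\lambda^{3-\kappa/2}\lambda^{2+\alpha-\kappa/2}\;.
\]
For $h=\psi^\lambda_z$ the assumptions hold with $B\lesssim\lambda^{-5}$. For
$h=(f-f(z))\psi^\lambda_z$ they hold with
$B\lesssim\norm f_{\cV_T}\lambda^{\gamma-5}$, since $2\theta\ge\gamma$. This
yields the two bounds. \qed

\section{Proof of Lemma~\ref{lem:rec}}
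\label{app:rec}

We use a self-similar mollifier, as in~\cite{MoW}. Let $\chi\ge0$ be a multiple
of an element of $\cB$ that is even in $x$ and has integral $1$. Put
$\lambda_n=2^{-n}$ and $\chi_n=\chi^{\lambda_n}_0$. The infinite convolution
$\omega=\chi_1*\chi_2*\cdots$ is a multiple of an element of $\cB$, and
$\omega^{\lambda_n}_0=\chi_{n+1}*\omega_0^{\lambda_{n+1}}$. Since $\chi$ is even
in $x$, we have for $\psi\in\cB$ and $\lambda_n\le\lambda$
\begin{equation}
\label{eq:moll}
 \bigl|\psi^\lambda_z-\chi_{n+1}*\psi^\lambda_z\bigr|\lesssim(\lambda_n/\lambda)^2\lambda^{-5}\;.
\end{equation}
The left-hand side is supported in
$B_z=\{z'\colon\norm{z'-z}\le2\lambda,\ t'\le t\}$.

Set $\sg_n(z')=\pscal{\sG_{z'}}{\omega^{\lambda_n}_{z'}}$. For any test function
$\psi$,
\begin{equation}
\label{eq:tele}
\begin{aligned}
 \pscal{\sg_{n+1}-\sg_n}\psi={}&\pscal{\sg_{n+1}}{\psi-\chi_{n+1}*\psi}\\
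 &+\iint\psi(z')\chi_{n+1}(z''-z')
 \pscal{\sG_{z''}-\sG_{z'}}{\omega^{\lambda_{n+1}}_{z''}}\dd z'\dd z''\;.
\end{aligned}
\end{equation}
Fix $z$, and $\lambda\le d/20$. Subtracting the fixed distribution $\sG_z$ from
the germ changes $\sg_n$ by a mollification of $\sG_z$. We may thus assume that
$\sG_z=0$. For $\lambda_n\le\lambda$, \eqref{eq:coherent} then gives
\[
 |\sg_n|\lesssim Bd^{3\eta}\hl^{\sigma-\kappa}(\lambda/\lambda_n)^{3/2}
 \qquad\text{on }B_z\;.
\]
Take $\psi^\lambda_z$ as test function in~\eqref{eq:tele}. By~\eqref{eq:moll}
and~\eqref{eq:coherent}, the two terms on the right-hand side are bounded by
$Bd^{3\eta}\hl^{\sigma-\kappa}$ times $(\lambda_n/\lambda)^{1/2}$ and
$(\lambda_n/\lambda)^{\sigma-\kappa}$, respectively. Summing over
$\lambda_n\le\lambda$ shows that $\cR\sG=\lim\sg_n$ exists and satisfies the
stated bound.

Conversely, if $\zeta$ satisfies that bound, then
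$\pscal\zeta{\omega^{\lambda_n}_{z'}}-\sg_n(z')\to0$ locally uniformly in $z'$,
so that $\zeta=\lim\sg_n$. Linearity, locality and the last claim follow from the
formula $\sg_n(z')=\sum_ic_i(z')\pscal{\zeta_i}{\omega^{\lambda_n}_{z'}}$. \qed

\section{Proof of Lemma~\ref{lem:schauder}}
\label{app:schauder}

Fix $z=(t,x)$. Choose a smooth dyadic partition of unity $(e_j)_{j\in\mathbb Z}$
of $(0,t)$, such that on the support of $e_j$ we have $s\asymp4^jt$ if $j\le0$,
and $t-s\asymp4^{-j}t$ if $j>0$. Let $\lambda_j$ be a small fixed multiple of
$2^{-|j|}d$. By the Gaussian bounds on $G$ and its derivatives,
$e_jG(z-\cdot)$ is a sum of functions $c_i(\psi_i)^{\lambda_j}_{z_i}$, where
$\psi_i\in\cB$, $d(z_i)\asymp2^{j\wedge0}d$ and $\sum_i|c_i|\lesssim\lambda_j^2$.
Therefore
\[
 |\pscal H{e_jG(z-\cdot)}|\lesssim Bd^{3\eta+2}\times
 \begin{cases}2^{j(3\eta+2)}&\text{if }j\le0\;,\\2^{-j(1-\kappa)}&\text{if }j>0\;.\end{cases}
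\]
The sum over $j$ converges uniformly, and defines the Duhamel integral $IH$. It
is continuous, solves $\cL IH=H$, and satisfies $|IH(z)|\lesssim Bd^{3\eta+2}$.

Keeping $z$ fixed, let $U=IH-W_z$. Then $|U|\lesssim Bd^{3\eta+2}$ at all points
with $\hr\le\frac12$. Let $K^d$ be the heat kernel cut off smoothly at scale
$d/100$. We have $\cL K^d=\delta_0+S^d$, with $S^d$ smooth and
$\norm{D^kS^d}_{L^1}\lesssim d^{-|k|}$, where $|k|$ is the parabolic degree.
Decompose $K^d=\sum_{n\ge0}K_n$ dyadically, with $K_n$ living at scale
$\lambda_n=2^{-n}d/100$. For $\hr\le\frac1{40}$,
\[
 U=\sum_{n\ge0}U_n-S^d*U\;,\qquad U_n=K_n*(H-\cL W_z)\;.
\]
The assumption on $H-\cL W_z$ yields, for $|k|\le2$,
\[
 d^{|k|}|D^kU_n(\bar z)|\lesssim
 Bd^{3\eta+2}\hl_n^{1-\kappa-|k|}(\hl_n+\hr)^{\sigma+\kappa}\;,\qquad
 d^{|k|}|D^kS^d*U|\lesssim Bd^{3\eta+2}\;.
\]
Hence $I'(z)=\sum_n\nabla U_n(z)-\nabla(S^d*U)(z)$ satisfies the stated bound.

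The remainder $U_n(\bar z)-U_n(z)-\nabla U_n(z)\cdot(\bar x-x)$ is bounded by
$Bd^{3\eta+2}$ times
\[
 \hr^2\hl_n^{\sigma-1}\quad\text{if }\hl_n\ge\hr\;,\qquad
 \hl_n^{1-\kappa}\hr^{\sigma+\kappa}+\hr\,\hl_n^\sigma\quad\text{if }\hl_n<\hr\;.
\]
The first bound uses Taylor's formula, and the second one the triangle
inequality. Their sum over $n$ is of order $\hr^{1+\sigma}$, and $S^d*U$
contributes $\hr^2$. Since $\delta U=\delta(IH)-W_z(\bar z)$, this proves the
last estimate for $\hr\le\frac1{40}$. For larger $\hr$, it follows from the
bounds on $IH$, $I'$ and $W_z$. \qed

\section{Proof of Proposition~\ref{prop:model}}
\label{app:model}

Let $\nu>0$ be small compared with $\kappa$ and $-\frac12-\eta-\kappa$. Integrals
are over bounded subsets of $\R\times\T^3$, and distances are measured on the
torus. We say that $\zeta_z$ has \emph{order} $\alpha$ if
$|\zeta_z|_{z,\lambda}\lesssim\lambda^\alpha$.

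\subsection{Known results}

We use the convergence of the renormalised $\Phi^4_3$
model~\cite[Thms.~10.7 and~10.22]{Hairer} in the following form. Set
$Y_3=K*X_3$. The objects
\[
 X_2\;,\qquad X_3\;,\qquad(Y_2-Y_2(z))X_2-C_2\;,\qquad(Y_3-Y_3(z))X_2-3C_2X
\]
converge in the norms of order $-1-\nu$, $-\frac32-\nu$, $-\nu$ and
$-\frac12-\nu$, respectively. The functions $Y_2$ and $Y_3$ converge in the
parabolic H\"older norms of exponents $1-\nu$ and $\frac12-\nu$. The convergence
holds in every $L^m(\Omega)$, and the limits do not depend on $\varrho$.

Let $Q(z)=\E[X^\eps(z)X^{\eps'}(0)]$, where the two mollifiers may differ.
By~\cite[Lemmas~10.14 and~10.17]{Hairer}, we have
$|D^kQ(z)|\lesssim\norm z^{-1-|k|}$ uniformly in $\eps$ and $\eps'$. As
$\eps,\eps'\to0$, $Q$ converges away from the origin to a limit that is
independent of the mollifiers.

All second moments below are estimated by integrable majorants that only use
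these bounds on $Q$. By dominated convergence, the Wiener chaos kernels of the
tested quantities are thus Cauchy in $L^2$, with limits independent of $\varrho$.
Moments of all orders are comparable in a fixed chaos. A second application of
dominated convergence, in the sums of Kolmogorov's argument, gives convergence of
the norms. It therefore suffices to prove uniform bounds.

Below, $a$ and $a'$ denote arbitrary deterministic functions bounded by $1$. The
dependence on $N$ follows by linearity in each of them.

\subsection{Time integrals}

Let $\zeta=a'X$ and $\alpha=-\frac12$, or $\zeta=a'X_2$ and $\alpha=-1$. The
covariance of $\zeta$ is bounded by a constant times
$\norm z^{2\alpha}\le|t|^{\alpha+\nu}|x|^{-2\nu}$. Since $\alpha+\nu>-1$,
\[
 \E\Bigl\langle\int_s^t\zeta,\varphi^\lambda_x\Bigr\rangle^2
 \lesssim|t-s|^{2+\alpha}\lambda^{-2\nu}\;.
\]
The bounds $|Q(t,0)|\lesssim|t|^{-1/2}$,
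$|Q(t,0)-Q(t,x)|\lesssim|x|^{1/2}|t|^{-3/4}$ and
$|Q(t,x)-Q(0,x)|\lesssim|t|^\nu|x|^{-1-2\nu}$ similarly give
\begin{gather*}
 \E\Bigl|\int_s^tX(\cdot,x)\Bigr|^2\lesssim|t-s|^{3/2}\;,\qquad
 \E\Bigl|\int_s^t\bigl(X(\cdot,x)-X(\cdot,x')\bigr)\Bigr|^2
 \lesssim|x-x'|^{1/2}|t-s|^{5/4}\;,\\
 \E\pscal{X(t)-X(s)}{\varphi^\lambda_x}^2\lesssim|t-s|^\nu\lambda^{-1-2\nu}\;.
\end{gather*}
Since $\frac58>\theta$ and $\frac14>\gamma$, Kolmogorov's criterion controls all
the terms in the first item of Definition~\ref{def:model}. It also controls $X$
in $C(J,\cC^\eta)$.

As $\kappa$ can be taken arbitrarily small here, Lemma~\ref{lem:young} shows that
$a'X$ has order $-\frac12-\nu$ and that $aX_2$ has order $-1-\nu$. By the
classical Schauder estimate, $K*(aX_2)$ is H\"older continuous with exponent
$1-\nu$. Since $S$ is smooth, this takes care of the second item.

\subsection{Products}

Write $X_1=X$. It remains to consider $W=K*(aX_j)$ and
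\[
 \sG_z=(W-W(z))\,a'X_k-\mathbf 1_{\{j=k=2\}}C_2\,a\;,\qquad
 (j,k)\in\{(3,1),(2,1),(2,2)\}\;,
\]
where $a=1$ if $j=3$, and $a'=1$ if $k=2$. Indeed, $\Pi^1$, $\Pi^a$, $\Pi^2$ and
$\Pi^{22}$ are linear combinations of these objects and of those known
from~\cite{Hairer}. Put $o=(1-k)/2$. We need to show that $\sG_z$ has order
$o-\kappa$. We first prove that
\begin{equation}
\label{eq:second}
 \E\pscal{\sG_z}{\psi^\lambda_z}^2\lesssim\lambda^{2(o-\nu)}\;.
\end{equation}

Set $\mathsf D(z',z_1)=K(z'-z_1)-K(z-z_1)$. In Wick's formula for
$X_j(z_1)X_k(z')$, consider the term with $i\in\{0,1\}$ contractions. Its
contribution to~\eqref{eq:second} is bounded by a constant times
\[
 \iint|\psi^\lambda_z(z')||\psi^\lambda_z(z'')|\,\norm{z'-z''}^{i-k}\,I_i(z',z'')\dd z'\dd z''\;,
\]
where
\[
 I_i(z',z'')=\iint\frac{|\mathsf D(z',z_1)|}{\norm{z'-z_1}^i}\;
 \frac1{\norm{z_1-z_2}^{j-i}}\;\frac{|\mathsf D(z'',z_2)|}{\norm{z''-z_2}^i}\dd z_1\dd z_2\;.
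\]
Recall that the parabolic dimension is $5$. A convolution of three kernels
$\norm\cdot^{-c_l}$ with $c_l<5$ is therefore bounded if $c_1+c_2+c_3<10$. It is
$O(\norm\cdot^{-\nu})$ if the sum equals $10$.

For $i=0$, the bounds on $K$ and its derivatives give
\[
 |\mathsf D(z',z_1)|\lesssim\lambda^{1/2-\nu}
 \bigl(\norm{z'-z_1}^{\nu-7/2}+\norm{z-z_1}^{\nu-7/2}\bigr)\;.
\]
As $j\le3$, it follows that $I_0\lesssim\lambda^{1-2\nu}$.

For $i=1$, note that one of $\norm{z'-z_1}$ and $\norm{z-z_1}$ is at least
$\frac12\norm{z'-z}$. Hence
\[
 \frac{|\mathsf D(z',z_1)|}{\norm{z'-z_1}}\lesssim\norm{z'-z_1}^{-4}
 +\norm{z'-z}^{-\nu}\bigl(\norm{z'-z_1}^{\nu-4}+\norm{z-z_1}^{\nu-4}\bigr)\;.
\]
As $j-1\le2$, it follows that
$I_1\lesssim\norm{z'-z''}^{-\nu}+\norm{z'-z}^{-\nu}\norm{z''-z}^{-\nu}$. In both
cases the contribution is $O(\lambda^{1-k-2\nu})$, as required.

Two contractions only occur for $j=k=2$. Together with the counterterm, they give
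the deterministic function
\[
 z'\mapsto2\int(KQ^2)(z_1)\bigl(a(z'-z_1)-a(z')\bigr)\dd z_1
 -2\int K(z-z_1)a(z_1)Q(z'-z_1)^2\dd z_1\;.
\]
The second integral is $O(\norm{z'-z}^{-\nu})$. We test the first one against
$\psi^\lambda_z$ and move the translation from $a$ to the test function. The
result is bounded by
\[
 \int\norm{z_1}^{-5}\min\{1,\norm{z_1}/\lambda\}\dd z_1\lesssim\lambda^{-\nu}\;.
\]
This proves~\eqref{eq:second}.

Finally, we make the bound uniform in $z$, $\lambda$ and $\psi$. We use the
notation of Appendix~\ref{app:rec}. Applying~\eqref{eq:tele} to the constant germ
$\sG_z$, and using~\eqref{eq:moll}, we get
\[
 |\sG_z|_{z,\lambda}\lesssim\sum_{\lambda_n\le\lambda}
 \Bigl(\frac{\lambda_n}\lambda\Bigr)^2\lambda^{-5}
 \int_{B_z}\bigl|\pscal{\sG_z}{\omega^{\lambda_n}_{z'}}\bigr|\dd z'\;.
\]
Here
\[
 \pscal{\sG_z}{\omega^{\lambda_n}_{z'}}
 =\sg_n(z')+(W(z')-W(z))\pscal{a'X_k}{\omega^{\lambda_n}_{z'}}\;.
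\]
The function $W$ is H\"older continuous with exponent $\frac12-\nu$, and $a'X_k$
has order $-\frac k2-\nu$. Denote the corresponding norms by $\norm W$ and
$\norm{a'X_k}$. For large $m$, H\"older's inequality yields
\[
 \sup_{z,\lambda}\lambda^{\kappa-o}|\sG_z|_{z,\lambda}\lesssim
 \sum_n\lambda_n^{\kappa-o-5/m}\norm{\sg_n}_{L^m(\mathrm dz)}+\norm W\,\norm{a'X_k}\;.
\]
By~\eqref{eq:second}, the series converges in $L^m(\Omega)$ as soon as
$\nu+5/m<\kappa$. The same inequality applies to the difference of two
approximations, which gives the convergence. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
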